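\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\puiseux}{\{\!\{t\}\!\}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}

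\title[Tropical determinantal varieties and their positive parts]{The Quadratic Gap between Tropical Determinantal Varieties and Their Positive Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r$ we find the smallest $s$ such that, for matrices of all sizes, the tropical variety of rank $r$ matrices lies in the positive part of the tropical variety of rank $s$ matrices. For $r\ge3$ the answer is $\binom{r+1}{2}$ for the real tropicalization and $r^2$ for the complex tropicalization. It is the same for symmetric matrices and for both notions of positivity. We also determine the largest sign-rank of a point-hyperplane incidence matrix over the reals, the complex numbers, and the quaternions. It follows that the cone of positive semidefinite $r\times r$ matrices, $r\geq 3$, has the least dimension of any convex cone whose face lattice contains the lattice of subspaces.
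\end{abstract}
\maketitle

\section{Introduction}

Write $\cC=\CC\puiseux$ and $\cR=\RR\puiseux$ for the complex and the real Puiseux series, and $\val(a)$ for the lowest exponent in a nonzero series $a$. The series whose leading coefficient is a positive real number form subsets $\cC^+\subset\cC$ and $\cR^+\subset\cR$. A variety $X\subset\cC^n$ thus has four tropicalizations,
\[
\trop_\cK(X)=\overline{\{\val(x)\mid x\in X\cap(\cK\setminus\{0\})^n\}}\subset\RR^n,\qquad \cK\in\{\cC,\cR,\cC^+,\cR^+\}.
\]
In this order they are called \emph{complex}, \emph{real}, \emph{positive}, and \emph{really positive} \cite{SW,BLS,ACY}.

Let $\cM^r_{d,n}$ be the variety of $d\times n$ matrices of rank at most $r$, and let $\cS^r_n$ be its analogue for symmetric $n\times n$ matrices. For $A\in\RR^{d\times n}$ we put
\[
\rk_\cK(A)=\min\{r\mid A\in\trop_\cK(\cM^r_{d,n})\},
\]
and for symmetric $A$ we define $\srk_\cK(A)$ from $\cS^r_n$ in the same way. The numbers $\rk_\cC$ and $\rk_\cR$ are the \emph{Kapranov ranks} of Develin, Santos, and Sturmfels \cite{DSS}. We call $\rk_{\cC^+}$ and $\rk_{\cR^+}$ the \emph{positive ranks}. They satisfy $\rk_\cC\le\rk_{\cC^+}\le\rk_{\cR^+}$ and $\rk_\cC\le\rk_\cR\le\rk_{\cR^+}$.

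The Kapranov ranks have been compared with the other ranks of tropical matrices in \cite{DSS,KR,Shitov}. Work on the positive parts has concentrated on very small rank or corank. Ardila \cite{Ardila} and Brandenburg, Loho, and Sinn \cite{BLS,BLScorr} studied them in rank two, and the latter authors also treated singular matrices and found an obstruction to positivity in rank three. Al~Ahmadieh, Cai, and Yu \cite{ACY} compared the four tropicalizations in rank two and in corank one, for general and for symmetric matrices. In rank two a matrix is positive exactly when its tree is a caterpillar \cite[Theorems 2.3 and 3.5]{ACY}, so positivity can raise the rank from two to three.

Here we determine, in every rank, how far positivity can raise the rank. Taking squared absolute values of the entries turns a real lift of rank $r$ into a positive matrix of rank at most $\binom{r+1}2$, and a complex lift into one of rank at most $r^2$. We prove that for $r\ge3$ these bounds cannot be lowered even by one. Table~\ref{tab:results} lists the results.

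\begin{table}[h]
\def\arraystretch{1.5}
\centering
\caption{The largest positive rank of a matrix of Kapranov rank $r$. Each entry holds for both $\cC^+$ and $\cR^+$. The last two rows refer to symmetric lifts.}
\label{tab:results}
\begin{tabular}{|c|c|c|c|}
\hline
 & $r=2$ & $r\ge3$ & \\ \hline
\textbf{rank $r$ over $\cR$} & $3$ & $\binom{r+1}{2}$ & Theorem~\ref{thm:general}\\ \hline
\textbf{rank $r$ over $\cC$} & $3$ & $r^2$ & Theorem~\ref{thm:general}\\ \hline
\textbf{symmetric rank $r$ over $\cR$} & $3$ & $\binom{r+1}{2}$ & Theorem~\ref{thm:symmetric}\\ \hline
\textbf{symmetric rank $r$ over $\cC$} & $3$ & $r^2$ & Theorem~\ref{thm:symmetric}\\ \hline
\end{tabular}
\end{table}

The lower bounds come from a statement about ordinary matrices, Theorem~\ref{thm:key}, which has two further consequences. The first concerns the \emph{sign-rank} of a sign matrix, the least rank of a real matrix with the given signs. Squaring is the standard way to show that the zero pattern of a rank $r$ matrix has sign-rank $O(r^2)$; see G\"o\"os, Harms, Imbach, and Sokolov \cite{GHIS}, and also \cite{GHRS}. Lee and Theis related the same zero patterns to positive semidefinite rank \cite{LT}, and the least rank of a nonnegative matrix with given zeros was studied in \cite{Fang}. Over finite fields, incidence matrices of projective planes have unbounded sign-rank \cite{AMY}. We find the exact maximum over $\RR$, $\CC$, and $\HH$ in Corollary~\ref{cor:sign}. For points and lines in a plane it is $6$, $9$, and $15$.

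The second consequence is in convex geometry. Labardini-Fragoso, Neumann-Coto, and Takane \cite{LNT} proved that a convex body whose face lattice is a Desarguesian projective space is homeomorphic, face by face, to a section of a cone of positive semidefinite matrices. Their hypothesis makes the faces vary continuously. Corollary~\ref{cor:cone} gives the dimension of this cone as a lower bound when only a finite part of the projective space is required to appear among the faces.

The difficulty is that a matrix with prescribed signs need not depend on the points and hyperplanes in any regular way. Sections~\ref{sec:general} and~\ref{sec:symmetric} derive all the results from Theorem~\ref{thm:key}. In Section~\ref{sec:cubes} we use Ramsey theory to find self-similar submatrices. In Section~\ref{sec:ridge} we show that their rescaled rows converge to functions that are constant on parallel hyperplanes. In Section~\ref{sec:poly} we show that many of these limits are polynomials, and we count dimensions.

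\section{Rank $r$}\label{sec:general}

Let $\FF$ be $\RR$, $\CC$, or $\HH$, and let $e=\dim_\RR\FF$. The Hermitian $r\times r$ matrices over $\FF$ form a real vector space of dimension
\[
\mu_\FF(r)=r+e\binom r2 .
\]
Thus $\mu_\RR(r)=\binom{r+1}2$, $\mu_\CC(r)=r^2$, and $\mu_\HH(r)=r(2r-1)$. We begin with the upper bound.

\begin{lemma}\label{lem:upper}
Let $\FF$ be $\RR$ or $\CC$, let $\cK=\FF\puiseux$, and let $s=\mu_\FF(r)$. Then
\[
\trop_\cK(\cM^r_{d,n})\subseteq\trop_{\cR^+}(\cM^s_{d,n})\quad\text{and}\quad\trop_\cK(\cS^r_n)\subseteq\trop_{\cR^+}(\cS^s_n).
\]
\end{lemma}

\begin{proof}
Let $M=(u_iv_j)$ have nonzero entries, where the $u_i$ are row vectors and the $v_j$ are column vectors of length $r$ over $\cK$. The numbers $M_{ij}\overline{M_{ij}}=u_i(v_jv_j^*)u_i^*$ lie in $\cR^+$ and are $\cR$-linear in the Hermitian matrix $v_jv_j^*$. So they form a matrix of rank at most $s$, which is symmetric if $M$ is. After substituting $t^{1/2}$ for $t$, its valuation is $\val(M)$. Now take closures.
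\end{proof}

Given nonzero row vectors $u_1,\dots,u_d$ and nonzero column vectors $v_1,\dots,v_n$ of length $r$ over $\FF$, we call
\[
Z=\{(i,j)\mid u_iv_j=0\}
\]
an \emph{incidence pattern of rank $r$ over $\FF$}. It records the incidences between $d$ hyperplanes and $n$ points in a projective space of dimension $r-1$. A \emph{$\delta$-realization} of $Z$ is a complex $d\times n$ matrix $M$ with nonzero entries such that
\[
|\arg(M_{ij})|<\delta\ \text{ for }(i,j)\notin Z,\qquad |\arg(-M_{ij})|<\delta\ \text{ for }(i,j)\in Z.
\]
We allow complex entries in order to handle $\cC^+$. The following theorem is proved in Sections~\ref{sec:cubes}--\ref{sec:poly}.

\begin{theorem}\label{thm:key}
For every $r\ge3$ there are an incidence pattern $Z$ of rank $r$ over $\FF$ and a number $\delta>0$ such that every $\delta$-realization of $Z$ has rank at least $\mu_\FF(r)$.
\end{theorem}

Adding a generic hyperplane preserves this property. So we will assume that the first row contains no element of $Z$.

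\begin{corollary}\label{cor:sign}
Let $r\ge3$. As $Z$ ranges over the incidence patterns of rank $r$ over $\FF$, both of the following numbers have maximum $\mu_\FF(r)$:
\begin{enumerate}
\item the least rank of a real matrix that is negative on $Z$ and positive elsewhere;
\item the least rank of a real matrix that is zero on $Z$ and positive elsewhere.
\end{enumerate}
\end{corollary}

\begin{proof}
The numbers $|u_iv_j|^2-\eps|v_j|^2$ are real linear functions of $v_jv_j^*$. Taking $\eps>0$ small, or $\eps=0$, gives the upper bounds. The lower bound in (1) is a special case of Theorem~\ref{thm:key}. For the pattern of that theorem, a matrix as in (2) becomes a matrix as in (1) when we subtract a small multiple of the first row from the other rows.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\FF$ be $\RR$ or $\CC$, and let $\cK=\FF\puiseux$. Among all tropical matrices $A$ with $\rk_\cK(A)\le r$, the maxima of $\rk_{\cC^+}(A)$ and $\rk_{\cR^+}(A)$ are both equal to $3$ if $r=2$, and to $\mu_\FF(r)$ if $r\ge3$. They are attained by a matrix with entries in $\{0,1\}$.
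\end{theorem}

\begin{proof}
Let $r\ge3$. Lemma~\ref{lem:upper} gives the upper bound. Take $Z$ from Theorem~\ref{thm:key}, and let $A$ be $1$ on $Z$ and $0$ elsewhere, as for the cocircuit matrices of \cite[Section 7]{DSS}. For generic vectors $u_i',v_j'$ over $\FF$ we have
\begin{equation}\label{eq:lift}
\val\big((u_i+tu_i')(v_j+tv_j')\big)=A_{ij},
\end{equation}
so $\rk_\cK(A)\le r$.

Suppose that $\rk_{\cC^+}(A)\le s$. Then there is a matrix $M$ over $\cC^+$ of rank at most $s$ with $|\val(M_{ij})-A_{ij}|<1/5$ for all $i,j$. Subtract $t^{1/2}$ times the first row from each other row. The subtracted series have valuations between $3/10$ and $7/10$. Hence the leading coefficients of the new matrix are negative on $Z$ and positive elsewhere. Factor the new matrix into a $d\times s$ matrix and an $s\times n$ matrix. Truncate the series in the factors at an order so high that the leading terms of the product do not change. Substituting a small positive number for $t$ now gives a $\delta$-realization of $Z$ of rank at most $s$. Therefore $s\ge\mu_\FF(r)$.

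For $r=2$ the real and complex tropicalizations agree \cite[Theorem 6.5]{DSS}, so Lemma~\ref{lem:upper} gives the bound $3$. It is attained by the classical $3\times3$ identity matrix \cite[proof of Theorem 2.3]{ACY}. This is the matrix \eqref{eq:lift} for three points on a projective line.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $r\ge3$, and let $Z$ be as in Theorem~\ref{thm:key}. Suppose that a real convex cone $K$ has nonempty faces $U_1,\dots,U_d$ and $V_1,\dots,V_n$ such that $V_j\subseteq U_i$ exactly when $(i,j)\in Z$. Then $\dim K\ge\mu_\FF(r)$.
\end{corollary}

\begin{proof}
Choose $y_j$ in the relative interior of $V_j$. Then $y_j\in U_i$ exactly when $(i,j)\in Z$. The $y_j$ generate a polyhedral cone $K'$. Its face $K'\cap U_i$ is the zero set in $K'$ of a linear function $\phi_i$ that is nonnegative on $K'$. The matrix $(\phi_i(y_j))$ has rank at most $\dim K$, is zero on $Z$, and is positive elsewhere. By the proof of Corollary~\ref{cor:sign}, its rank is at least $\mu_\FF(r)$.
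\end{proof}

The cone of positive semidefinite $r\times r$ matrices over $\FF$ attains the bound, since its face lattice is the lattice of subspaces of $\FF^r$. For example, some finite configuration of points and lines in the real plane occurs in the face lattice of no $4$-polytope, and some configuration in the complex plane occurs in that of no $7$-polytope.

\section{Symmetric Rank $r$}\label{sec:symmetric}

Every matrix of rank $r$ is a block of a symmetric matrix of rank $r$. So the symmetric case needs no new lower bound.

\begin{theorem}\label{thm:symmetric}
Let $\FF$ be $\RR$ or $\CC$, and let $\cK=\FF\puiseux$. Among all symmetric tropical matrices $A$ with $\srk_\cK(A)\le r$, the maxima of $\srk_{\cC^+}(A)$ and $\srk_{\cR^+}(A)$ are both equal to $3$ if $r=2$, and to $\mu_\FF(r)$ if $r\ge3$. They are attained by a matrix with entries in $\{0,1\}$.
\end{theorem}

\begin{proof}
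The upper bound is Lemma~\ref{lem:upper}. For $r=2$ we also use the equality $\trop_\cR(\cS^2_n)=\trop_\cC(\cS^2_n)$ from \cite[Corollary 3.4]{ACY}. For the lower bound, let the rows of $W$ be the vectors $u_i+tu_i'$ and $(v_j+tv_j')^\top$ from \eqref{eq:lift}. By genericity every entry of $WW^\top$ has a nonzero coefficient of $t$. So $A'=\val(WW^\top)$ has entries in $\{0,1\}$ and satisfies $\srk_\cK(A')\le r$. The matrix $A$ in \eqref{eq:lift} is a submatrix of $A'$, and hence $\srk_{\cC^+}(A')\ge\rk_{\cC^+}(A)$.
\end{proof}

\section{Cubes}\label{sec:cubes}

We now start the proof of Theorem~\ref{thm:key}. Put $m=r-1\ge2$. By a \emph{form} we mean a map $\FF^m\to\FF$ of the shape
\[
\ell_\lambda(x)=x_1+\lambda_2x_2+\dots+\lambda_mx_m,\qquad\lambda=(\lambda_2,\dots,\lambda_m).
\]
A finite set $X\subset\FF^m$ and a finite set $\cL$ of forms define an incidence pattern of rank $r$. Its columns are the points $x\in X$, and its rows are the affine hyperplanes $\ell=a$ with $\ell\in\cL$ and $a\in\ell(X)$. Call an integer $s$ \emph{admissible} if each of these patterns has a $\delta$-realization of rank at most $s$ for every $\delta>0$. We must prove that an admissible $s$ is at least $\mu_\FF(r)$.

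From now on we fix an admissible $s$ and put $N=2s$. We also fix a subring $\Lambda\subset\FF$ that is finitely generated as an abelian group. It will be specified in Section~\ref{sec:poly}. Until then $\cL$ denotes a finite set of forms with coefficients in $\Lambda$.

A real matrix $f$ with nonzero entries is \emph{$\eps$-flat} if its entries have the same sign and
\[
\frac{f(a,x)f(a',x')}{f(a,x')f(a',x)}\le1+\eps\qquad\text{for all rows $a,a'$ and columns $x,x'$.}
\]
Matrices of bounded rank have large blocks of constant sign \cite{APPRS}. We need flat blocks, and we obtain them from Forster's theorem \cite[Theorem 4.1]{Forster}. It states that if $n\ge N$ and any $N$ of the vectors $v_1,\dots,v_n\in\RR^N$ are independent, then for some $T\in GL_N(\RR)$ the unit vectors $\tilde v_j=Tv_j/|Tv_j|$ satisfy $\sum_j\tilde v_j\tilde v_j^\top=\frac nNI$.

\begin{lemma}\label{lem:regularity}
For all $\eps,\gamma>0$ there is a number $c$ with the following property. The rows and the columns of any real matrix of rank at most $N$ with nonzero entries can each be divided into at most $c$ classes, so that all but a fraction $\gamma$ of the entries lie in $\eps$-flat blocks.
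\end{lemma}

\begin{proof}
It suffices to find partitions of bounded size for which a fraction $1/(2N)$ of the entries lie in $\eps$-flat blocks. Indeed, we can then repeat this inside the other blocks a bounded number of times and take common refinements of the resulting sets of rows and of columns.

If there are fewer than $N$ columns, make each column a class and group the rows by their signs. Otherwise write the entries as $\langle u_a,v_x\rangle$ with $u_a,v_x\in\RR^N$. A small perturbation, which changes the entries by factors arbitrarily close to $1$, makes any $N$ of the $v_x$ independent. Positive scalings of rows and columns preserve flatness. So by Forster's theorem we may assume that all $u_a,v_x$ are unit vectors and that $\langle u_a,v_x\rangle^2$ has mean $1/N$ in each row. Then at least a fraction $1/(2N)$ of the entries have square at least $1/(2N)$. Cut the unit sphere into pieces whose diameter is small in terms of $N$ and $\eps$, and group the rows and the columns accordingly. Every block that contains one of those entries is $\eps$-flat.
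\end{proof}

Let $B\subset\Lambda^m$ be a nonempty finite set. We treat its elements as \emph{letters} and the elements of $B^n$ as \emph{words}. Juxtaposition of words means concatenation, and forms are applied to words letter by letter. A \emph{cube} of dimension $n$ in a set $X\subset\Lambda^m$ is a map
\[
\varphi:B^n\to X,\qquad\varphi(\xi_1\cdots\xi_n)=z+\xi_1\sigma_1+\dots+\xi_n\sigma_n,
\]
with $z\in\Lambda^m$ and $\sigma_k\in\Lambda$. An \emph{$\ell$-matrix} on $X$ is a real matrix $f$ of rank at most $N$, indexed by $\ell(X)\times X$, such that $f(a,x)$ is negative for $a=\ell(x)$ and positive otherwise. We write
\[
f^\varphi(y,x)=f\big(\ell(\varphi(y)),\varphi(x)\big),\qquad y,x\in B^n.
\]
This depends on $y$ only through the word $\ell(y)$, and it is negative if $\ell(y)=\ell(x)$. We say that $\varphi$ is \emph{$\eps$-adapted} to $f$ if the matrix $(y,x)\mapsto f^\varphi(qy,px)$ is positive and $\eps$-flat whenever $p,q\in B^k$, $k\le n$, and $\ell(q)\ne\ell(p)$.

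The next proof uses the multidimensional Szemer\'edi theorem \cite{FK}: given a finite $Y\subset\ZZ^k$ and $\rho>0$, every subset of density at least $\rho$ in a sufficiently large box $[-R,R]^k\cap\ZZ^k$ contains a set $z+tY$ with $t$ a positive integer.

\begin{lemma}\label{lem:adapted}
For all $n$, $K$, and $\eps>0$ there is a finite set $X\subset\Lambda^m$ such that any $K$ matrices, each an $\ell$-matrix on $X$ for some $\ell\in\cL$, have a common $\eps$-adapted cube of dimension $n$.
\end{lemma}

\begin{proof}
For $n=0$ take $X=\{0\}$. Now let $Y$ be a set that works for dimension $n-1$ and $K|B|$ matrices. Fix a $\ZZ$-basis of $\Lambda$, and let $I_R\subset\Lambda$ consist of the elements with all coordinates in $[-R,R]$. Choose $C$ so that $X=I_{CR}^m$ contains $z+\xi\sigma$ for all $z\in I_R^m$, $\sigma\in I_R$, and $\xi\in B$. An $\ell$-matrix on $X$ has at most $C'|I_R|^{m+1}$ entries. Here $C$ and $C'$ do not depend on $R$. We show that $X$ works when $R$ is large.

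Apply Lemma~\ref{lem:regularity} to the given matrices with $\gamma=1/(4K|B|^2C')$. Call a pair $(z,\sigma)\in I_R^m\times I_R$ \emph{good} if $\sigma\ne0$ and if, for each given $\ell$-matrix and all letters $\eta,\xi$ with $\ell(\eta)\ne\ell(\xi)$, the position
\begin{equation}\label{eq:position}
(a,x)=\big(\ell(z+\eta\sigma),\,z+\xi\sigma\big)
\end{equation}
lies in an $\eps$-flat block. Since $a-\ell(x)=(\ell(\eta)-\ell(\xi))\sigma$, this position determines $(z,\sigma)$, and its entry is positive when $\sigma\neq0$. So for large $R$ at least half of all pairs are good. Fix $\sigma$ such that $(z,\sigma)$ is good for at least half of all $z$.

Color these $z$ by the classes of the columns $z+\xi\sigma$ and the rows $\ell(z+\xi\sigma)$, for all $\xi\in B$ and all given matrices. The number of colors is bounded independently of $R$. So for large $R$ some color class contains a set $z_0+tY$. For each given $\ell$-matrix $f$ and each $\xi\in B$, the formula
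\[
f_\xi(a,x)=f\big(\ell(z_0+\xi\sigma)+ta,\ z_0+\xi\sigma+tx\big)
\]
defines an $\ell$-matrix on $Y$. Let $\varphi'$ be a cube of dimension $n-1$ that is $\eps$-adapted to all of these, and put $\varphi(\xi x)=z_0+\xi\sigma+t\varphi'(x)$.

Consider words $q=\eta q'$ and $p=\xi p'$ with $\ell(q)\ne\ell(p)$. If $\ell(\eta)\ne\ell(\xi)$, then all entries $f^\varphi(qy,px)$ lie in the block that contains the position \eqref{eq:position} for $z\in z_0+tY$. This block is positive and $\eps$-flat. If $\ell(\eta)=\ell(\xi)$, then $\ell(q')\neq\ell(p')$ and $f^\varphi(qy,px)=f_\xi^{\varphi'}(q'y,p'x)$. Thus $\varphi$ is $\eps$-adapted to $f$.
\end{proof}

A \emph{$d$-subcube} of $B^n$ is a map $w:B^d\to B^n$ in which each coordinate is either a constant letter or one of the $d$ variables. Every variable must occur, and the first occurrences must come in the order of the variables. A \emph{line} is a $1$-subcube. The Hales--Jewett theorem \cite{HJ} says that, for a fixed number of colors and large $n$, every coloring of $B^n$ has a monochromatic line. The Graham--Rothschild theorem \cite{GR} says that, for fixed $d\le D$, a fixed number of colors, and large $n$, every coloring of the $d$-subcubes of $B^n$ is constant on the $d$-subcubes of some $D$-subcube.

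All quantities in the next lemma depend on an index $\nu\to\infty$, which we suppress. For positive sequences $a,b$ we write $a\sim b$ if $a/b\to1$, $a\ll b$ if $a/b\to0$, and $a\lesssim b$ if $a/b$ is bounded.

\begin{lemma}\label{lem:model}
For every $D$ there is a sequence of families of functions $f_\ell:B^D\times B^D\to\RR$, $\ell\in\cL$, with the following properties.
\begin{enumerate}
\item[(a)] The value $f_\ell(y,x)$ depends on $y$ only through $\ell(y)$. It is negative if $\ell(y)=\ell(x)$ and positive otherwise.
\item[(b)] The matrix with rows $(\ell,y)$, columns $x$, and entries $f_\ell(y,x)$ has rank at most $N$. After its entries are multiplied by suitable complex numbers tending to $1$, it has rank at most $s$.
\item[(c)] If $p,q\in B^k$ and $\ell(q)\ne\ell(p)$, then for all $x,x',y,y'\in B^{D-k}$,
\[
\frac{f_\ell(qy,px)}{f_\ell(qy,px')}\sim\frac{f_\ell(qy',px)}{f_\ell(qy',px')}.
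\]
\item[(d)] Let $1\le d\le D$. Every Laurent monomial in the numbers $f_\ell(w(y),w(x))$, where $\ell\in\cL$ and $y,x\in B^d$, has a limit in $[-\infty,\infty]$. This limit is the same for all $d$-subcubes $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\nu$, and cut $[-\infty,\infty]$ into finitely many intervals whose images under $\arctan$ have length at most $1/\nu$. Let $n$ be large, and take $X$ from Lemma~\ref{lem:adapted} with $K=|\cL|$ and $\eps=1/\nu$. The pattern of $X$ and $\cL$ has a $(1/\nu)$-realization of rank at most $s$. Its real part has rank at most $N$ and consists of one $\ell$-matrix for each $\ell\in\cL$. Pull these back to $B^n$ along a common $\eps$-adapted cube.

For each $d\le D$, color the $d$-subcubes of $B^n$ by the intervals that contain the monomials in (d) with exponents in $[-\nu,\nu]$. The number of colors does not depend on $n$. If $n$ was large enough, then $D$ applications of the Graham--Rothschild theorem give a $D$-subcube $w$ on which all these colorings are constant. Let $f_\ell$ be the pullbacks along $w$.

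Let $p,q\in B^k$ with $\ell(q)\neq\ell(p)$. The letters of $w(qy)$ and $w(px)$ that precede all occurrences of the last $D-k$ variables depend only on $q$ and $p$, and these two prefixes have different images under $\ell$. So $(y,x)\mapsto f_\ell(qy,px)$ is positive and $(1/\nu)$-flat. This gives (a) and (c), and (b) holds by construction. After passing to a subsequence along which all the monomials converge, (d) holds too.
\end{proof}

\section{Ridge Functions}\label{sec:ridge}

A \emph{ridge function} is a function of the shape $G\circ\ell$. Our aim in this section is to find many of them in a few spaces of dimension at most $s$. The rows in Lemma~\ref{lem:model} may oscillate wildly along the fibers of $\ell$. We will show that at most $N$ different scalings of the columns suffice to remove this oscillation.

Call a sequence of positive functions $g$ on $B^n$ \emph{homogeneous} if, for all $1\le d\le n$ and $x,x'\in B^d$, the ratio $g(w(x))/g(w(x'))$ has a limit in $[0,\infty]$ that does not depend on the $d$-subcube $w$. Whenever a limit is independent of $w$, we omit $w$ and write, for instance, $g(x)\ll g(x')$. The first lemma reflects the lexicographic behavior that is familiar for canonical orders on words \cite{NPRV}.

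\begin{lemma}\label{lem:order}
Let $g$ be homogeneous on $B^n$, with $n\ge3$.
\begin{enumerate}
\item Any two letters satisfy $g(\xi)\ll g(\eta)$, $g(\xi)\sim g(\eta)$, or $g(\eta)\ll g(\xi)$.
\item If $g(\xi)\ll g(\eta)$ and $\zeta$ is any letter, then $g(\xi\eta)\ll g(\zeta\xi)$ or $g(\zeta\eta)\ll g(\eta\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratios $g(\xi\xi)/g(\eta\xi)$ and $g(\eta\xi)/g(\eta\eta)$ and their product are all taken along lines, so they have the same limit $\rho$. If $0<\rho<\infty$, then $\rho^2=\rho$.

(2) Write $0,1,2$ for $\xi,\zeta,\eta$. If the claim fails, then $g(10)\lesssim g(02)$ and $g(20)\lesssim g(12)$. The subcubes $(u,v)\mapsto uv0$ and $(u,v)\mapsto u2v$ give $g(200)\lesssim g(120)\lesssim g(022)$. Using $(u,v)\mapsto uvv$ we deduce $g(20)\lesssim g(02)$. Now the subcubes $uvu$ and $0uv$ give $g(202)\lesssim g(020)\lesssim g(002)$. This contradicts $g(0)\ll g(2)$.
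\end{proof}

Two sequences of positive functions $h,h'$ on $B^n$ are \emph{equivalent} if $(h/h')(x)\sim(h/h')(x')$ for all $x,x'\in B^n$.

\begin{lemma}\label{lem:classes}
Let $n$ be large in terms of $N$ and $|B|$. Let $h_0,\dots,h_N$ be positive functions on $B^n$ that are linearly dependent for every $\nu$, and suppose that all quotients $h_i/h_j$ are homogeneous. Then two of the $h_i$ are equivalent.
\end{lemma}

\begin{proof}
Let $\sum c_ih_i=0$ be a nontrivial relation. At each word $x$ the largest term is at most $N$ times the second largest, so $1\le|c_ih_i(x)|/|c_jh_j(x)|\le N$ for some $i\ne j$. Color $x$ by such a pair. The Hales--Jewett theorem gives a line on which some $h_i/h_j$ varies by a factor of at most $N$. The same line and the same pair occur for infinitely many $\nu$. By Lemma~\ref{lem:order}(1), changing one letter of a word then changes $h_i/h_j$ by a factor tending to $1$.
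\end{proof}

Take a sequence as in Lemma~\ref{lem:model}, with $D$ large in terms of $N$, $B$, and $\cL$, and fix a letter $o$. We will use the following observation twice. Let $p\in B^k$, and consider functions on $B^{D-k}$ of the shape
\[
h_i(x)=f_{\ell_i}(q_io\cdots o,\,px),\qquad q_i\in B^k,\quad\ell_i(q_i)\ne\ell_i(p).
\]
\begin{itemize}
\item[$(*)$] A Laurent monomial in the numbers $f_\ell(p\,w(y),p\,w(x))$ and $h_i(w(x))$ that has total degree zero in each $h_i$ has a limit, and this limit is independent of the $d$-subcube $w$ of $B^{D-k}$.
\end{itemize}
Indeed, by (c) we may replace the row $q_io\cdots o$ by $q_iw(o\cdots o)$. Then (d) applies to the $(k+d)$-subcube $\mathrm{id}\times w$. In particular all quotients $h_i/h_j$ are homogeneous.

A \emph{type} is a triple $\tau=(\ell,\eta,\xi)\in\cL\times B\times B$ with $\ell(\eta)\ne\ell(\xi)$.

\begin{lemma}\label{lem:transfer}
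For every type $(\ell,\eta,\xi)$ and all letters $\zeta,\zeta'$, we have on every $3$-subcube of $B^D$
\[
\frac{f_\ell(\eta\xi o,\xi\xi\zeta)}{f_\ell(\eta\xi o,\xi\xi\zeta')}\sim\frac{f_\ell(\xi\eta o,\xi\xi\zeta)}{f_\ell(\xi\eta o,\xi\xi\zeta')}.
\]
\end{lemma}

\begin{proof}
Let $p=\xi\cdots\xi$ have length $N+1$, and obtain $q_i$ from $p$ by changing the $i$-th letter to $\eta$. The $N+1$ functions $f_\ell(q_io\cdots o,px)$ are linearly dependent by (b). By $(*)$ and Lemma~\ref{lem:classes}, two of them are equivalent, say those with indices $i<j$. This proves the claim on the subcube with variables in positions $i$, $j$, $N+2$ and with the letters of $po\cdots o$ elsewhere. By (d) it holds on every subcube.
\end{proof}

Now list all types $\tau=(\ell,\eta,\xi)$, and let $p$ be the word formed by their letters $\xi$. Obtain $q_\tau$ from $p$ by changing the letter in position $\tau$ to $\eta$. Let $n$ be $D$ minus the length of $p$. For $y,x\in B^n$ put
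\[
h_\tau(x)=f_\ell(q_\tau o\cdots o,\,px),\qquad\Phi_\tau(y,x)=\frac{f_\ell(py,px)}{h_\tau(x)}.
\]
By (b), $(*)$, and Lemma~\ref{lem:classes}, the functions $h_\tau$ fall into at most $N$ equivalence classes. These are the column scalings that we need. Subcubes are now taken in $B^n$, and $(*)$ allows us to omit them from the notation.

\begin{lemma}\label{lem:fiber}
Let $\tau=(\ell,\eta,\xi)$ be a type, and let $\zeta,\zeta',\xi'$ be letters with $\ell(\zeta')=\ell(\zeta)$ and $\ell(\xi')=\ell(\xi)$. Then
\begin{enumerate}
\item $\Phi_\tau(\eta\zeta,\xi\zeta')\sim\Phi_\tau(\eta\zeta,\xi\zeta)$;
\item $\Phi_\tau(\zeta\eta,\zeta'\xi)\sim\Phi_\tau(\zeta\eta,\zeta\xi)$;
\item $\Phi_\tau(\eta,\xi')\sim\Phi_\tau(\eta,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:transfer} with variables in position $\tau$ of $p$ and in the two positions after $p$, and with the letters of $po\cdots o$ elsewhere. By (c) we may alter the letters that follow $\eta$ in either row. This gives
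\[
\frac{h_\tau(\xi\zeta o\cdots o)}{h_\tau(\xi\zeta'o\cdots o)}\sim\frac{f_\ell(p\eta\zeta o\cdots o,\ p\xi\zeta o\cdots o)}{f_\ell(p\eta\zeta o\cdots o,\ p\xi\zeta'o\cdots o)},
\]
which is (1).

For the other parts, note that for any words $x$, $x^0,\dots,x^N$, and $y^0,\dots,y^N$ the matrix
\begin{equation}\label{eq:singular}
\left(\frac{\Phi_\tau(y^i,x^j)}{\Phi_\tau(y^i,x)}-1\right)_{0\le i,j\le N}
\end{equation}
is singular. Indeed, once column $j$ is multiplied by $h_\tau(x^j)$, its rows are restrictions of vectors in the row space of the matrix in (b).

(2) Let $\rho$ be the limit of the ratio of the two sides. By (a), exchanging $\zeta$ and $\zeta'$ inverts $\rho$, so we may assume $\rho\le1$. Let $x=\zeta\xi\,\zeta\xi\cdots\zeta\xi$ consist of $N+1$ pairs. Obtain $x^j$ from $x$ by changing $\zeta$ to $\zeta'$ in pair $j$, and $y^i$ by changing $\xi$ to $\eta$ in pair $i$. The entries of \eqref{eq:singular} with $j>i$ tend to $0$ by (1), and those with $j\le i$ tend to $\rho-1$. Hence $(\rho-1)^{N+1}=0$.

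(3) Again let $\rho\in[0,\infty]$ be the limit of the ratio. Let $x=\xi\cdots\xi$ have length $N+1$. Obtain $x^j$ by changing letter $j$ to $\xi'$, and $y^i$ by changing letter $i$ to $\eta$. The off-diagonal entries of \eqref{eq:singular} tend to $0$ by (1) and (2), and the diagonal entries tend to $\rho-1$. If $\rho\ne1$, then the matrix is eventually strictly diagonally dominant, which is impossible.
\end{proof}

\begin{theorem}\label{thm:ridge}
Let $S\subset\Lambda^m$ be finite and nonempty. There are subspaces $E_1,\dots,E_N\subseteq\RR^S$ of dimension at most $s$ such that all but at most $N^2$ forms $\ell\in\cL$ have the following property. For all but at most $N^2$ values $\alpha\in\ell(S)$ there is a nonzero function $G:\ell(S)\to\RR$ with
\[
G(\alpha)\le0,\qquad G(\beta)\ge0\ \text{ for }\beta\ne\alpha,\qquad G\circ\ell\in E_1\cup\dots\cup E_N.
\]
\end{theorem}

\begin{proof}
For distinct $\ell,\ell'\in\cL$ and $\xi,\eta\in S$, the equations $\ell(\zeta)=\ell(\xi)$ and $\ell'(\zeta)=\ell'(\eta)$ have a solution $\zeta$ over the division ring $\Lambda\otimes\QQ$. Multiplying $S$ by a positive integer does not change the statement. So we may choose a finite alphabet $B\subset\Lambda^m$ that contains $S$ and a solution of each of these systems. We use the constructions above with this alphabet and with $o\in S$.

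\emph{The subspaces.} Let $h_1,\dots,h_N$ represent all equivalence classes of the $h_\tau$, with repetitions if necessary. (If there are no types, then each $\ell(S)$ is a single point and there is nothing to prove.) For a line $w$, a form $\ell\in\cL$, and $\eta\in S$, divide the vector
\begin{equation}\label{eq:row}
\left(\frac{f_\ell(p\,w(\eta),\,p\,w(\xi))}{h_i(w(\xi))}\right)_{\xi\in S}
\end{equation}
by its maximum norm. By $(*)$ the ratios of its coordinates converge, so the normalized vector has a nonzero limit, which does not depend on $w$. Let $E_i$ be the span of these limits over all $\ell$ and $\eta$. By the second statement in (b), the matrix formed by these limits is a limit of complex matrices of rank at most $s$. Hence $\dim E_i\le s$.

\emph{The exceptional forms.} Let $g=h_i/h_j$. Call $g$ \emph{tame} if $g(\xi)\sim g(\xi')$ for all letters $\xi,\xi'\in S$. If $g$ is not tame, we claim that for all $\ell\in\cL$ with at most one exception there are letters $\zeta,\zeta'\in B$ such that
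\begin{equation}\label{eq:move}
\ell(\zeta)=\ell(\zeta')\qquad\text{and}\qquad g(\zeta\xi)\ll g(\zeta'\xi')\ \text{ for all }\xi,\xi'\in S.
\end{equation}
Choose $\xi_-,\xi_+\in S$ with $g(\xi_-)\lesssim g(\xi)\lesssim g(\xi_+)$ for all $\xi\in S$. By Lemma~\ref{lem:order}(1) we have $g(\xi_-)\ll g(\xi_+)$. The second condition in \eqref{eq:move} follows from $g(\zeta\xi_+)\ll g(\zeta'\xi_-)$. Given $\ell\ne\ell'$, choose $\xi_0\in B$ with $\ell(\xi_0)=\ell(\xi_-)$ and $\ell'(\xi_0)=\ell'(\xi_+)$. By Lemma~\ref{lem:order}(2), either $(\zeta,\zeta')=(\xi_-,\xi_0)$ works for $\ell$, or $(\zeta,\zeta')=(\xi_0,\xi_+)$ works for $\ell'$. This proves the claim. We discard the exceptional forms for all pairs $i,j$, at most $N^2$ in total. Neither tameness nor \eqref{eq:move} depends on the choice of representatives.

\emph{The limit of a row.} Fix a remaining form $\ell$, which we may assume is not constant on $S$. Let $\eta\in S$, $\alpha=\ell(\eta)$, and $S'=\{\xi\in S\mid\ell(\xi)\ne\alpha\}$. For $\xi\in S'$ write $h_\xi$ and $\Phi_\xi$ for the functions of the type $(\ell,\eta,\xi)$. By $(*)$ we can choose $\xi^*\in S'$ such that, on every line,
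\[
\Phi_\xi(\eta,\xi)\,h_\xi(o)\lesssim\Phi_{\xi^*}(\eta,\xi^*)\,h_{\xi^*}(o)\qquad\text{for all }\xi\in S'.
\]
For $\xi\in S'$ let $\psi(\xi)\in[0,\infty]$ be the limit of $\Phi_{\xi^*}(\eta,\xi)/\Phi_{\xi^*}(\eta,\xi^*)$. We show that $\psi(\xi)$ is finite and depends only on $\ell(\xi)$.

Fix $\xi\in S'$ and put $g=h_\xi/h_{\xi^*}$. On a fixed $2$-subcube define
\[
Q(\zeta)=\frac{\Phi_\xi(\zeta\eta,\zeta\xi)}{\Phi_{\xi^*}(\zeta\eta,\zeta\xi^*)},\qquad\zeta\in B.
\]
For every $\zeta$, the line with first letter $\zeta$ shows that
\[
Q(\zeta)g(\zeta\xi)\to\psi(\xi)\qquad\text{and}\qquad Q(\zeta)g(\zeta o)\lesssim1 .
\]
Suppose that $g$ is tame. Then $\psi(\xi)$ is finite, and Lemma~\ref{lem:fiber}(3) gives $\psi(\xi')=\psi(\xi)$ for every $\xi'\in S$ with $\ell(\xi')=\ell(\xi)$. Suppose instead that $g$ is not tame, and take $\zeta,\zeta'$ as in \eqref{eq:move}. By (a) and Lemma~\ref{lem:fiber}(2) we have $Q(\zeta)\sim Q(\zeta')$. Therefore
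\[
Q(\zeta)g(\zeta\xi)\ll Q(\zeta')g(\zeta'o)\lesssim1,
\]
and $\psi(\xi)=0$. In each fiber of $\ell$ in $S'$, either the first case occurs for some letter or the second case occurs for all letters. Either way $\psi$ is finite and constant on the fiber.

Let $h_i$ represent $h_{\xi^*}$, and let $\psi_\alpha\in E_i$ be the normalized limit of \eqref{eq:row}. On $S'$ it is a nonnegative multiple of $\psi$, and on the fiber over $\alpha$ it is nonpositive. So it has the required shape $G\circ\ell$ unless it is nonconstant on the fiber over $\alpha$. The vectors $\psi_\alpha$ for which this happens are linearly independent, since each is nonconstant on its own fiber and constant on all other fibers. They lie in $E_1+\dots+E_N$, so there are at most $N^2$ of them.
\end{proof}

\section{Polynomials}\label{sec:poly}

Linear relations among ridge functions in different directions tend to force them to be polynomials; see for example \cite{DS}. On $\ZZ^m$ this fails, because periodic functions such as $(-1)^{\ell(x)}$ coincide for many $\ell$. We rule these out by using a ring with many elements whose differences are units, like the rings used by Lenstra \cite{Lenstra}.

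Put $J=2N^2$. Let $p>2J$ be a prime, $\omega=\exp(2\pi i/p)$, and $\Lambda_0=\ZZ[\omega+\omega^{-1}]=\ZZ[\omega]\cap\RR$. For $0\le j\le J$ let
\[
\theta_j=\frac{(1-\omega^j)(1-\omega^{-j})}{(1-\omega)(1-\omega^{-1})}\in\Lambda_0,\qquad\text{so that}\qquad\theta_k-\theta_j=\omega^{-j}\,\frac{(1-\omega^{j+k})(1-\omega^{j-k})}{(1-\omega)(1-\omega^{-1})}.
\]
For $j\ne k$ this difference is a real product of cyclotomic units, and hence a unit of $\Lambda_0$.

Let $\Lambda\subset\FF$ be the $\Lambda_0$-span of the standard real basis of $\FF$. As $\Lambda_0$ is totally real, the algebra $\bA=\Lambda\otimes_\ZZ\RR$ is a product of $(p-1)/2$ copies of $\FF$. We give it the Euclidean norm of this product. It contains $\Lambda$ as a lattice. We use the notation $\ell_\lambda:\bA^m\to\bA$ for all $\lambda\in\bA^{m-1}$, and we put $\lambda^{(j)}=\lambda+(\theta_j,0,\dots,0)$. Polynomials on $\bA$ or $\bA^m$ are real polynomials on the underlying real vector space. Finally, let $S_R=\{x\in\Lambda^m\mid|x|\le R\}$.

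\begin{lemma}\label{lem:polynomial}
Fix $\lambda\in\Lambda^{m-1}$ and write $\ell_j=\ell_{\lambda^{(j)}}$. Let $R$ be sufficiently large. If functions $G_j:\ell_j(S_R)\to\RR$ satisfy $\sum_{j=0}^JG_j\circ\ell_j=0$ on $S_R$, then each $G_j$ is the restriction of a polynomial of degree less than $J$.
\end{lemma}

\begin{proof}
The implied constants below do not depend on $R$ or on the $G_j$. Since $\theta_k-\theta_j$ is a unit, we have
\begin{equation}\label{eq:unimodular}
\ell_j(\Lambda^m\cap\ker\ell_k)=\Lambda\qquad\text{for }j\ne k.
\end{equation}
In particular the spaces $W_j=(\ker\ell_j)^\perp$ meet pairwise in $0$. For $\beta\in\bA$ let $|\beta|_j$ be the length of the unique point of $W_j$ that $\ell_j$ maps to $\beta$. Since $\Lambda^m\cap\ker\ell_j$ is a lattice in $\ker\ell_j$, each $\beta\in\Lambda$ has a preimage $x\in\Lambda^m$ with $|x|\le|\beta|_j+O(1)$.

Fix $j$ and a $\ZZ$-basis of $\Lambda$. For each $k\ne j$ take any basis element $b_k$, and use \eqref{eq:unimodular} to choose $v_k\in\Lambda^m\cap\ker\ell_k$ with $\ell_j(v_k)=b_k$. Apply the difference operators with steps $v_k$ to the given relation. They annihilate all terms except the $j$-th. So all differences of $G_j$ of order $J$ along the basis vanish at every $\beta\in\Lambda$ with $|\beta|_j\le R-O(1)$.

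By Newton's interpolation formula, $G_j$ is a polynomial of degree less than $J$ on each lattice box of side length $J$ in this region. Two such boxes that differ by a basis vector carry the same polynomial, since their overlap determines it. Any $\beta$ can be joined to $0$ by a lattice path that stays within $O(1)$ of the segment. Thus $G_j$ agrees with a single polynomial $\tilde G_j$ of degree less than $J$ wherever $|\beta|_j\le R-O(1)$.

The function $(G_j-\tilde G_j)\circ\ell_j$ on $S_R$ is therefore supported on points whose orthogonal projection to $W_j$ has length $R-O(1)$. Such points have length $R-O(1)$ and lie within $O(\sqrt R)$ of $W_j$. For large $R$ these supports are pairwise disjoint and miss $S_{R/2}$. So the polynomial $\sum_j\tilde G_j\circ\ell_j$ vanishes on $S_{R/2}$, and hence everywhere. Then the functions $(G_j-\tilde G_j)\circ\ell_j$ have sum zero and disjoint supports, so they all vanish.
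\end{proof}

\begin{lemma}\label{lem:spaces}
There are spaces $P_1,\dots,P_N$ of polynomials on $\bA^m$, each of dimension at most $s$, with the following property. For each $\lambda\in\Lambda^{m-1}$ there is an index $j$ such that, for every $\alpha\in\bA$ with $|\alpha|<1$, some nonzero polynomial $G$ of degree less than $J$ satisfies
\[
G(\alpha)=0,\qquad G\ge0\text{ on the unit ball of }\bA,\qquad G\circ\ell_{\lambda^{(j)}}\in P_1\cup\dots\cup P_N.
\]
\end{lemma}

\begin{proof}
Let $\Omega\subset\Lambda^{m-1}$ be finite. Let $\cL$ consist of the forms $\ell_{\lambda^{(j)}}$ with $\lambda\in\Omega$ and $0\le j\le J$. Take $R$ large enough for Lemma~\ref{lem:polynomial} to hold for all $\lambda\in\Omega$, and apply Theorem~\ref{thm:ridge} to $S_R$.

For each $\lambda\in\Omega$, at least $N^2+1$ of the forms $\ell_{\lambda^{(j)}}$ have the property in that theorem. Suppose that for each of these forms $\ell$ the space $E_1+\dots+E_N$ contained a function $G\circ\ell$ in which $G$ is not a polynomial of degree less than $J$. This space has dimension at most $N^2$, so these functions would be linearly dependent, contrary to Lemma~\ref{lem:polynomial}. Hence there is an index $j(\lambda)$ such that the form $\ell_{\lambda^{(j(\lambda))}}$ has the property in Theorem~\ref{thm:ridge}, and all the resulting functions $G$ are polynomials of degree less than $J$.

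Let $P_i^\Omega$ be the space of polynomials $Q$ on $\bA^m$ of degree less than $J$ for which the function $x\mapsto Q(x/R)$ on $S_R$ lies in $E_i$. For large $R$ its dimension is at most $s$. Now let $\Omega$ increase to $\Lambda^{m-1}$ and let $R\to\infty$. Along a subsequence, each $P_i^\Omega$ converges in a Grassmannian to a space $P_i$, and each $j(\lambda)$ is eventually constant.

Fix $\lambda$ and $\alpha$, and let $\ell=\ell_{\lambda^{(j(\lambda))}}$. The set $\ell(S_R)$ contains all points of $\Lambda$ of length at most $R$, and Theorem~\ref{thm:ridge} excludes at most $N^2$ of them. So we can choose nonexcluded values $\alpha_R$ with $\alpha_R/R\to\alpha$. Let $G_R$ be the polynomial given for $\alpha_R$. Scale the polynomials $\beta\mapsto G_R(R\beta)$ by positive numbers so that their coefficient vectors have length one, and let $G$ be a limit point. Then $G\neq0$, $G\ge0$ on the unit ball, $G(\alpha)\le0$, and $G\circ\ell$ lies in some $P_i$.
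\end{proof}

The polynomial $G$ still depends on the hyperplane. One more limit removes this dependence.

\begin{lemma}\label{lem:single}
There is a nonzero, nonnegative, homogeneous polynomial $H$ of positive degree on $\bA$ such that the polynomials $x\mapsto H(\ell_\lambda(x)-\alpha)$, for $\lambda\in\bA^{m-1}$ and $\alpha\in\bA$, span a space of dimension at most $s$.
\end{lemma}

\begin{proof}
For $1\le i\le N$ and $1\le k<J$, let $\Sigma_{ik}\subseteq\bA^{m-1}\times\bA$ consist of the pairs $(\lambda,\alpha)$ for which there is a polynomial $\Gamma$ of degree less than $J$ such that $\Gamma(\ell_\lambda(x)-\alpha)\in P_i$ and the lowest nonzero homogeneous part of $\Gamma$ is nonnegative of degree $k$. These sets are semialgebraic. Taking $\Gamma(\beta)=G(\beta+\alpha)$ in Lemma~\ref{lem:spaces}, we see that for each $\lambda\in\Lambda^{m-1}$ their union contains $\{\lambda^{(j)}\}\times\{|\alpha|<1\}$ for some $j$. If a polynomial $Q$ vanishes on the union, then $\prod_jQ(\lambda^{(j)},\alpha)$ vanishes for all $\lambda\in\Lambda^{m-1}$ and all $\alpha$, so $Q=0$. Thus some $\Sigma_{ik}$ is Zariski dense, and it has nonempty interior.

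We can choose $\Gamma=\Gamma_{\lambda,\alpha}$ as a semialgebraic function on $\Sigma_{ik}$, and this function is continuous on some nonempty open set \cite[Chapters 3 and 6]{vdD}. Pick a point $(\lambda^0,\alpha^0)$ of that set. Using $\ell_{\lambda^0}(x)-\alpha^0$ as a new coordinate $x_1$, we may assume that this point is the origin. Let $H$ be the part of degree $k$ of $\Gamma_{0,0}$. For any $(\lambda,\alpha)$ and small $t>0$, the polynomial
\[
t^{-k}\,\Gamma_{t\lambda,t\alpha}\big(t(\ell_\lambda(x)-\alpha)\big)
\]
lies in the image of $P_i$ under the substitution $x_1\mapsto tx_1$. It tends to $H(\ell_\lambda(x)-\alpha)$ as $t\to0$. So any $s+1$ of these limits are linearly dependent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $V$ be the span in Lemma~\ref{lem:single}. We show that $\dim V\ge\mu_\FF(r)$.

The degree of $H$ is even, say $2k$. Let $\Delta$ be the Laplacian on $\bA$, and consider the quadratic form $q=\Delta^{k-1}H$. The number $\Delta q=\Delta^kH$ is a positive multiple of the Gaussian mean of $H$, so $q$ has positive trace. Differentiating in $\alpha$ shows that $V$ contains all the polynomials $q(\ell_\lambda(x)-\alpha)$. Choose a factor $\FF$ of $\bA$ on which $q$ has positive trace, and restrict all variables and parameters to this factor. This cannot increase the dimension. So we may assume that $\bA=\FF$.

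Let $b$ be the symmetric bilinear form of $q$, and let $\rho\geq 1$ be its rank. Expand $q(\ell_\lambda(x)-\alpha)$. Scaling $\alpha,\lambda_2,\dots,\lambda_m$ by independent real numbers separates the terms of the expansion. Thus $V$ contains the following polynomials, where $\alpha$ and $c$ range over $\FF$.
\[
\begin{array}{l|c|c}
\text{family}&\text{number of families}&\text{dimension of each span}\\ \hline
q(\alpha)&1&1\\
b(\alpha,x_1)&1&\rho\\
b(\alpha,cx_j),\ \ j\ge2&m-1&e\\
q(x_1)&1&1\\
q(cx_j),\ \ j\ge2&m-1&\ge1\\
b(x_i,cx_j),\ \ i<j&\binom m2&e
\end{array}
\]
The two entries $e$ come from the fact that multiplication by a nonzero $c$ is bijective on $\FF$. This makes $c\mapsto b(x_i,cx_j)$ injective, and also $c\mapsto b(\alpha,cx_j)$ when $q(\alpha)\ne0$. Different families have different multidegrees in $x_1,\dots,x_m$, so their dimensions add. The total is at least
\[
(m+1)+e\binom{m+1}2-(e-\rho)=\mu_\FF(r)-(e-\rho).
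\]

If $\rho=e$ we are done. Otherwise $\FF$ is $\CC$ or $\HH$, and $q$ is degenerate. The polynomials $q(cx_2)$ with $|c|=1$ span a real representation of the group $U(1)$ or $Sp(1)$ of elements of norm one. It contains their average, which is a positive multiple of $|x_2|^2$. It also contains a nontrivial irreducible summand, because $q$ is not a multiple of the squared norm. Such a summand has dimension $2$ for $U(1)$ and at least $3$ for $Sp(1)$. So the family $q(cx_2)$ contributes at least $e-1\ge e-\rho$ further dimensions.

In all cases $s\ge\dim V\ge\mu_\FF(r)$. Hence $\mu_\FF(r)-1$ is not admissible, which proves the theorem.
\end{proof}

\begin{remark}
The proof uses Ramsey theory and compactness, and it gives no useful bound on the size of the extremal matrices. It also shows only that $\rk_{\cC^+}$ and $\rk_{\cR^+}$ have the same worst case. It does not compare them on an individual matrix.
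\end{remark}

\end{document}
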